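\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dS}{\,\mathrm{dS}}

\title{A short proof of the strict monotonicity of the first\\ eigenvalue of the $p$-Laplacian on annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Remove a small ball from a larger ball in $\R^N$. Anoop, Bobkov and Sasi proved, for every $p\in(1,\infty)$, that the first Dirichlet eigenvalue of the $p$-Laplacian on the remaining set has a negative derivative with respect to the distance between the centres, whenever this distance is positive. We give a short proof of their theorem. It rests on one observation: if the eigenfunction takes equal values at two opposite points of the axis, then the point farther from the hole is not critical. Hence the equation is nondegenerate at the only place where a strict comparison is needed.

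\section{Introduction}

Let $N\ge2$ and $p\in(1,\infty)$, and write $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. On a smooth bounded domain $\Om\subset\R^N$, the eigenvalue problem
\begin{equation}\label{evp}
\left.
\begin{aligned}
-\Delta_pu&=\la|u|^{p-2}u&&\text{in }\Om,\\
u&=0&&\text{on }\partial\Om,
\end{aligned}
\right\}
\end{equation}
understood in the weak sense, has the smallest eigenvalue
\begin{equation}\label{min}
\la_1(\Om)=\min\left\{\int_\Om|\nabla u|^p\dx:\ u\in W^{1,p}_0(\Om),\ \|u\|_p=1\right\}.
\end{equation}
Let $B_r(z)$ be the open ball with centre $z$ and radius $r$, and let $e_1=(1,0,\dots,0)$. We fix $0<R_0<R_1$ and set
\[
\Om_s:=B_{R_1}(0)\setminus\overline{B_{R_0}(se_1)},\qquad \la_1(s):=\la_1(\Om_s),\qquad |s|<R_1-R_0 .
\]
The nonnegative minimizer of \eqref{min} on $\Om_s$ is denoted by $u_s$. The question is how $\la_1(s)$ changes as the hole leaves the centre.

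For $p=N=2$, Hersch \cite{Hersch} showed that the concentric position maximizes the eigenvalue. Strict monotonicity for $p=2$ was conjectured by Ramm and Shivakumar \cite{RS}, who later recorded a proof due to Ashbaugh. It was established in all dimensions by Harrell, Kr\"oger and Kurata \cite{HKK} and by Kesavan \cite{Kesavan}. The method is to write $\la_1'(s)$ as a boundary integral and to find its sign by a strict comparison between $u_s$ and its reflection.

For $p\neq2$, the equation is degenerate or singular at the critical points of $u_s$, and the strict comparison becomes the main obstacle. Chorwadwala and Mahadevan \cite{CM} obtained $\la_1'(s)\le0$ for $s\ge0$; see also the earlier note \cite{EZ}. The complete result, stated next, is due to Anoop, Bobkov and Sasi \cite[Theorem 1.1]{ABS}.

\begin{theorem}\label{main}
For every $N\ge2$ and $p\in(1,\infty)$, the function $\la_1(s)$ is differentiable, and
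\[
\la_1'(0)=0,\qquad \la_1'(s)<0\quad\text{for all }s\in(0,R_1-R_0).
\]
Consequently, $\la_1$ decreases strictly on $[0,R_1-R_0)$.
\end{theorem}

The proof in \cite{ABS} assumes that $\la_1'(s)=0$ and uses two formulas for the derivative, one on each boundary sphere. It shows that $u_s$ is radial in a maximal annular neighbourhood of each sphere. It then determines the radii of these neighbourhoods, by gluing parts of $u_s$ to parts of $u_0$ in two test functions, and finds them incompatible. Bobkov and Kolonitskii \cite{BK} combined this scheme with polarization to treat superlinear problems. Anoop and Ashok Kumar \cite{AA} gave a different proof of the strict decrease of $\la_1$ for $p>\frac{2N+2}{N+2}$, based on polarization and on a strong comparison principle valid across critical points. Such a principle was proved in that range by Damascelli and Sciunzi \cite{DS}. The recent preprint of Le \cite{Le} extends it to $p>\frac32$ and lists the case $1<p\le\frac32$ as open.

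In this article we prove Theorem \ref{main} for all $p$ by comparing $u_s(x)$ with $u_s(-x)$ along a single segment of the axis. Suppose that $u_s(re_1)=u_s(-re_1)$ for some $r\in(s+R_0,R_1]$. We show that $-re_1$ is then a minimum point of $u_s$ on a closed ball of radius $s$ having $-re_1$ on its boundary. By Hopf's lemma, $-re_1$ is not a critical point, and so the linear theory applies there. The proof needs only one derivative formula. It uses no radial symmetry, no comparison with the concentric annulus, no second derivatives of $u_s$, and no strong comparison across critical points.

Several ingredients come from earlier work. Formula \eqref{outer} and the use of linearization away from critical points are taken from \cite{ABS}. Lemma \ref{order} is a pointwise form of the familiar reflection inequality. We prove it by polarization \cite{BS}, which was applied to eccentric annuli in \cite{BK,AAK,AA}. The general idea of excluding local symmetry by varying the hyperplane and invoking Hopf's lemma occurs in the moving plane method of Damascelli and Pacella \cite{DP}. The step that appears to be new is Lemma \ref{noncritical}, together with its use in Lemma \ref{strict}.

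\section{Preliminaries}

This section fixes the notation and states the three standard results on which the proof relies. For $s\in(0,R_1-R_0)$, put
\[
\cO:=\Om_s\cap\{x_1>0\},\qquad \Gamma:=\partial B_{R_1}(0)\cap\{x_1>0\}.
\]
Observe that
\begin{equation}\label{antipode}
|-x|=|x|\quad\text{and}\quad|-x-se_1|\ge|x-se_1|\qquad\text{whenever }x_1\ge0 .
\end{equation}
In particular, $-\cO\subset\Om_s$. Hence the two functions
\[
u(x):=u_s(x),\qquad v(x):=u_s(-x)
\]
solve the equation in \eqref{evp} on $\cO$ with $\la=\la_1(s)$, and both vanish on $\Gamma$. Gradients at boundary points are always taken from inside the domain, and $n$ is the outward unit normal.

\subsection*{Shape derivative formula}

We use the Hadamard formula of Garc\'ia Meli\'an and Sabina de Lis \cite{GS}.

\begin{proposition}\label{hadamard}
Let $|s|<R_1-R_0$ and $V\in C_c^\infty(\R^N;\R^N)$. Then $t\mapsto\la_1((I+tV)\Om_s)$ is differentiable at $t=0$, with derivative
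\[
-(p-1)\int_{\partial\Om_s}|\nabla u_s|^p\,\langle V,n\rangle\dS .
\]
\end{proposition}

Choose $V=-e_1$ near the outer sphere and $V=0$ near the inner one. For small $|t|$, the set $(I+tV)\Om_s=B_{R_1}(-te_1)\setminus\overline{B_{R_0}(se_1)}$ is a translate of $\Om_{s+t}$. Therefore $\la_1$ is differentiable at $s$, and
\begin{equation}\label{outer}
\la_1'(s)=\frac{p-1}{R_1}\int_{\partial B_{R_1}(0)}|\nabla u_s|^p\,x_1\dS .
\end{equation}
For $s>0$, the substitution $x\mapsto-x$ on the hemisphere $\{x_1<0\}$ turns this into
\begin{equation}\label{folded}
\la_1'(s)=\frac{p-1}{R_1}\int_{\Gamma}\bigl(|\nabla u|^p-|\nabla v|^p\bigr)\,x_1\dS .
\end{equation}

\subsection*{Auxiliary results}

The first statement collects the simplicity of the first eigenvalue \cite{Lindqvist} and the regularity of the eigenfunction up to the boundary \cite{Lieberman}.

\begin{proposition}\label{basic}
Problem \eqref{min} on $\Om_s$ has exactly one nonnegative minimizer $u_s$. It solves \eqref{evp} with $\la=\la_1(s)>0$, is positive in $\Om_s$, and belongs to $C^{1,\alpha}(\overline{\Om_s})$ for some $\alpha\in(0,1)$.
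\end{proposition}

The second is Hopf's boundary point lemma on a ball, for the $p$-Laplacian and for linear operators. Case (i) follows from \cite[Theorem 5]{Vazquez} applied to $w-w(z)$. Case (ii) is contained in \cite[Theorem 2.1]{AN}; see also \cite{FG,Sabina}.

\begin{proposition}\label{hopf}
Let $B$ be an open ball. Let $w\in C^1(\overline B)$ attain its minimum over $\overline B$ at a point $z\in\partial B$ with $\nabla w(z)=0$. Then $w$ is constant, provided that one of the following holds weakly in $B$:
\begin{enumerate}[\rm(i)]
\item $-\Delta_pw=f$, where $0\le f\in L^\infty(B)$;
\item $-\operatorname{div}(A(x)\nabla w)\ge0$, where the matrix $A$ is symmetric, positive definite and H\"older continuous on $\overline B$.
\end{enumerate}
\end{proposition}

\section{Main result}

In the three lemmas below, $s\in(0,R_1-R_0)$ is fixed. We extend $u=u_s$ by zero to a Lipschitz function on $\R^N$. The first lemma says that $u$ does not decrease when a point moves away from both boundary spheres.

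\begin{lemma}\label{order}
Let $x,y\in\R^N$ satisfy $|y|\le|x|$ and $|y-se_1|\ge|x-se_1|$. Then $u(y)\ge u(x)$.
\end{lemma}

\begin{proof}
We may assume that $x\ne y$. Let $H:=\{z:|z-x|<|z-y|\}$, and let $\sigma$ be the reflection in $\partial H$, so that $x\in H$ and $\sigma(x)=y$. The hypotheses say that $0\notin H$ and $se_1\in\overline H$. Hence every $z\in H$ satisfies $|\sigma(z)|\le|z|$ and $|\sigma(z)-se_1|\ge|z-se_1|$, which gives
\begin{equation}\label{inclusion}
\sigma(\Om_s\cap H)\subset\Om_s .
\end{equation}
Consider the polarization
\[
u^*:=\begin{cases}
\min\{u,u\circ\sigma\}&\text{in }H,\\
\max\{u,u\circ\sigma\}&\text{in }\R^N\setminus H .
\end{cases}
\]
It is nonnegative and Lipschitz, and by \eqref{inclusion} it vanishes outside $\Om_s$. Thus $u^*\in W_0^{1,p}(\Om_s)$. On each pair $\{z,\sigma(z)\}$, passing from $u$ to $u^*$ either keeps or exchanges the two values of the function. For almost every pair, the same is true of the lengths of the gradient. Therefore $\|u^*\|_p=\|u\|_p$ and $\|\nabla u^*\|_p=\|\nabla u\|_p$, and $u^*=u$ by the uniqueness in Proposition \ref{basic}. In particular, $u(x)=u^*(x)\le u(\sigma(x))=u(y)$.
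\end{proof}

By \eqref{antipode} and Lemma \ref{order},
\begin{equation}\label{weak}
0\le u\le v\quad\text{in }\overline{\cO}.
\end{equation}

\subsection*{Contact points on the axis}

We now examine the points of the axis at which $u$ and $v$ agree.

\begin{lemma}\label{noncritical}
Let $s+R_0<r\le R_1$. If $u(re_1)=u(-re_1)$, then $\nabla u(-re_1)\ne0$.
\end{lemma}

\begin{proof}
The ball $B:=B_s((s-r)e_1)$ has $-re_1$ on its boundary. By the triangle inequality, every $y\in B$ satisfies
\[
|y|<r\qquad\text{and}\qquad|y-se_1|>r-s .
\]
Hence $B\subset\Om_s$, and Lemma \ref{order} with $x=re_1$ gives $u\ge u(re_1)=u(-re_1)$ in $B$. Since $-\Delta_pu=\la_1(s)u^{p-1}>0$ in $B$, the function $u$ is not constant there. The claim follows from Proposition \ref{hopf}(i).
\end{proof}

\begin{lemma}\label{strict}
We have $\nabla u(R_1e_1)\ne\nabla v(R_1e_1)$.
\end{lemma}

\begin{proof}
Suppose otherwise, and put $w:=v-u$. Then the compact set
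\[
K:=\{\rho\in[s+R_0,R_1]:\ w(\rho e_1)=0,\ \nabla w(\rho e_1)=0\}
\]
contains $R_1$. Let $r:=\min K$. The point $(s+R_0)e_1$ lies on the inner sphere and its opposite lies in $\Om_s$, so $w((s+R_0)e_1)>0$. Thus $r>s+R_0$, and Lemma \ref{noncritical} gives
\[
\xi:=\nabla u(re_1)=\nabla v(re_1)=-\nabla u(-re_1)\ne0 .
\]

For $0<2\varepsilon<r-s-R_0$, the ball $B:=B_\varepsilon((r-\varepsilon)e_1)$ lies in $\cO$ and has $re_1$ on its boundary. Take $\varepsilon$ so small that $\nabla u$ and $\nabla v$ map $\overline B$ into the convex set $Q:=\{\eta:|\eta-\xi|\le|\xi|/2\}$. The map $F(\eta):=|\eta|^{p-2}\eta$ is smooth near $Q$, and its Jacobian matrix $DF(\eta)$ is symmetric with eigenvalues $|\eta|^{p-2}$ and $(p-1)|\eta|^{p-2}$. Since $\nabla u$ and $\nabla v$ are H\"older continuous, the matrix
\[
A(x):=\int_0^1DF\bigl((1-t)\nabla u(x)+t\nabla v(x)\bigr)\,\mathrm{d}t
\]
is symmetric, positive definite and H\"older continuous on $\overline B$. Moreover, $A\nabla w=F(\nabla v)-F(\nabla u)$. Together with \eqref{weak}, this yields
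\[
-\operatorname{div}(A\nabla w)=\la_1(s)\,(v^{p-1}-u^{p-1})\ge0\quad\text{and}\quad w\ge0\qquad\text{in }B .
\]
Both $w$ and $\nabla w$ vanish at $re_1$, so $w\equiv0$ in $B$ by Proposition \ref{hopf}(ii). Then $r-\varepsilon\in K$, contrary to the choice of $r$.
\end{proof}

The theorem can now be read off from the derivative formula.

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Differentiability was obtained with \eqref{outer}. Since $\Om_{-s}=-\Om_s$, the function $\la_1$ is even, and so $\la_1'(0)=0$.

Let $s\in(0,R_1-R_0)$. As $u=v=0$ on $\Gamma$, inequality \eqref{weak} implies that
\[
\nabla u=-|\nabla u|\,n,\qquad\nabla v=-|\nabla v|\,n,\qquad|\nabla u|\le|\nabla v|\qquad\text{on }\Gamma .
\]
By Lemma \ref{strict}, the last inequality is strict at $R_1e_1$. By continuity, it is strict on a neighbourhood of this point in $\Gamma$. Since $x_1>0$ on $\Gamma$, formula \eqref{folded} gives $\la_1'(s)<0$.
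\qed

\begin{remark}
The radius of the ball in Lemma \ref{noncritical} is the distance between the two centres. For $s=0$ this ball disappears and the lemma fails, because $u_0$ is radial and attains its maximum on a whole sphere. It is thus the eccentricity of the annulus that keeps the equation nondegenerate at the contact points.
\end{remark}

\end{document}
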